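\documentclass[11pt,journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\def\E{\mathbb{E}}
\def\cS{\mathcal{S}}
\def\ba{\mathbf{a}}
\def\bz{\mathbf{z}}
\def\bs{\mathbf{s}}
\def\sL{\mathsf{L}}
\def\sR{\mathsf{R}}

\title{Universal Polarization by Sorting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of \c Sa\c so\u glu and Wang that
universal polar codes exist at every rate. The proof keeps a list of
channels and applies Ar\i kan's basic transform to neighbors in the
order of bubble sort. Capacity then moves only to the right, and a
linear potential shows that it collects at the right end of the list,
at a speed that does not depend on the channel. A single transform
serves all rates. The argument uses no prior polarization theorem, no
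compactness, and no outer algebraic code.
\end{abstract}

\section{Introduction}

A transmitter that does not know its channel needs one code that works
over many channels. For a binary-input memoryless channel $W$, let
$I(W)$ be the mutual information under a uniform input. With such
inputs, the best rate for a class of channels is the infimum of $I(W)$
over the class~\cite{BBT}. Codes of rate $R$ are called
\emph{universal} if they are asymptotically reliable whenever $I(W)>R$.
The receiver is assumed to know $W$ throughout.

Spatially coupled LDPC codes have this property over symmetric
channels~\cite{KRU}. Ar\i kan's polar codes~\cite{Arikan} do not have
it under successive cancellation (SC) decoding~\cite{HKU}.
\c Sa\c so\u glu and Wang~\cite{SW}, and independently Hassani and
Urbanke~\cite{HU}, showed how to modify polar codes to make them
universal. Shuval and Tal~\cite{ST} later streamlined the rate-$1/2$
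transform of~\cite{SW} and extended it to processes with memory.

The purpose of this note is to give a simpler proof of the main result
of~\cite{SW}, in the following form.

\begin{theorem}
For every $R\in(0,1]$ there is an explicit sequence of polar codes,
with blocklengths $\Lambda\to\infty$ and rates tending to $R$, such
that
\begin{itemize}
\item[(i)] the block error probability under SC decoding is
$o(2^{-\Lambda^\beta})$ for every $\beta<1/2$, uniformly over all
binary-input memoryless channels with $I(W)\ge R$;
\item[(ii)] encoding and decoding take $O(\Lambda\log\Lambda)$
operations, with an absolute implied constant.
\end{itemize}
\end{theorem}

Here a polar code is built, as in~\cite{SW}, from Ar\i kan's $2\times2$
transform and permutations. We follow the usual conventions
of~\cite{Arikan}: the frozen bits are uniform and known to the
receiver, and an operation on real numbers has unit cost. (Over
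symmetric channels the frozen bits may be set to zero.)

Section~\ref{sec:method} contains the whole proof and treats all rates
together. Section~\ref{sec:discussion} compares it with earlier ones.
The Appendix shows that the same reasoning also proves polarization for
the particular recursions used in~\cite{SW}.

\section{Method}
\label{sec:method}

We keep the two stages of~\cite{SW}. A \emph{slow} stage places nearly
perfect channels at positions that do not depend on $W$, and a
\emph{fast} stage makes them reliable.

Let a channel $V$ have uniform input $X$ and output $Y$. Its
\emph{bias} is $D=\E[(-1)^X\mid Y]$, and we identify channels whose
biases have the same law. With $h$ the binary entropy function,
$$
I(V)=\E\,\phi(D),\qquad \phi(d)=1-h\Big(\frac{1-d}2\Big).
$$
The function $\phi$ is even and convex, and increases from $0$ to $1$
on $[0,1]$. Let $X',Y',D'$ belong to an independent use of a channel
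$V'$. Define
$$
(V,V')^-\colon\ X+X'\to(Y,Y'),\qquad
(V,V')^+\colon\ X'\to(Y,Y',X+X'),
$$
with addition modulo $2$. By Bayes' rule, their biases are
\begin{equation}
\label{eq:bias}
DD'\qquad\text{and}\qquad\frac{D'+\sigma D}{1+\sigma DD'},
\quad\text{where }\sigma=(-1)^{X+X'}.
\end{equation}
This operation moves capacity from $V$ to $V'$, and it moves a definite
amount unless $V$ is nearly useless or $V'$ is nearly perfect. For
$0<\epsilon\le1/2$, put
$\gamma(\epsilon)=\epsilon\,(1-\phi^{-1}(1-\epsilon))>0$.

\begin{lemma}
\label{lem:move}
There is a $\Delta\ge0$ such that $I((V,V')^-)=I(V)-\Delta$ and
$I((V,V')^+)=I(V')+\Delta$. If $I(V)\ge\epsilon$ and
$I(V')\le1-\epsilon$, then $\Delta\ge\gamma(\epsilon)$.
\end{lemma}

\begin{proof}
The two new capacities add up to $I(V)+I(V')$ by the chain rule.
Convexity and $\phi(0)=0$ give $\phi(DD')\le|D'|\,\phi(D)$. By
independence, $I((V,V')^-)\le I(V)\,\E|D'|$, that is,
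$\Delta\ge I(V)(1-\E|D'|)\ge0$. Jensen's inequality gives
$\phi(\E|D'|)\le I(V')$, and the last claim follows.
\end{proof}

Now fix $m\ge2$ and keep a list $V_1,\dots,V_m$ of channels, all equal
to $W$ at the start. For $1\le j<m$, \emph{step $j$} is the replacement
\begin{equation}
\label{eq:step}
(V_j,\,V_{j+1})\ \longleftarrow\
\big((V_j,V_{j+1})^-,\ (V_j,V_{j+1})^+\big).
\end{equation}
A \emph{sweep} consists of steps $1,2,\dots,m-1$, in this order.
Repeated sweeps polarize the list.

\begin{proposition}
\label{prop:sort}
Let $0<\epsilon\le1/2$ and $T>m^2/\gamma(\epsilon)$. After $T$ sweeps,
the following hold for every $W$ and all integers $b,g\ge0$ with
$b+g=m$.
\begin{itemize}
\item[(i)] If $I(W)\ge g/m$, then $I(V_k)\ge1-m\epsilon$ for all $k>b$.
\item[(ii)] If $I(W)\le g/m$, then $I(V_k)\le m\epsilon$ for all
$k\le b$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $I_k$ for the current value of $I(V_k)$, and let
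$$
A=\sum_{k\le b}I_k,\qquad B=\sum_{k>b}(1-I_k).
$$
By Lemma~\ref{lem:move}, neither $A$ nor $B$ ever increases, and
$A-B=mI(W)-g$ at all times. Both claims therefore follow if
$\min\{A,B\}\le m\epsilon$ at the end.

Suppose not. Then at the start of every sweep there are $i\le b<k$ with
$I_i>\epsilon$ and $I_k<1-\epsilon$. Let $j$ be the largest index below
$k$ with $I_j>\epsilon$. Either $j+1=k$ or $I_{j+1}\le\epsilon$, so
$I_{j+1}\le1-\epsilon$. Steps $1,\dots,j-1$ do not decrease $I_j$ and do
not touch $I_{j+1}$. Hence step $j$ of this sweep moves at least
$\gamma(\epsilon)$. But each step raises the potential $\sum_k kI_k$ by
the amount it moves, and the potential lies in $[0,m^2]$. Thus
$T\gamma(\epsilon)\le m^2$, a contradiction.
\end{proof}

We next build a transform that produces this list. A \emph{transform}
of length $N$ is an invertible linear map from a list of input bits
$U_1^N$ to a word $X_1^N$, which is sent over $N$ independent uses of
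$W$. With uniform inputs, we say that $U_i$ \emph{sees} the channel
$U_i\to(Y_1^N,U_1^{i-1})$.

Both stages use one operation, which we call \emph{doubling}. Take two
independent copies of a transform. Merge their input lists in any way
that keeps each list in order. Then choose disjoint pairs $(P,Q)$ of
neighbors that come from different copies, and replace each pair by
$(P+Q,Q)$. The result is the input list of a transform of twice the
length.

\begin{lemma}
\label{lem:double}
After a doubling, an unpaired bit sees the same channel as before. If
$P$ and $Q$ saw $V$ and $V'$, then $P+Q$ and $Q$ see $(V,V')^-$ and
$(V,V')^+$.
\end{lemma}

\begin{proof}
Each replacement is invertible. So knowing the bits that precede a
given pair, or a given unpaired bit, amounts to knowing an initial
segment of each old list. For an unpaired bit, one segment is its old
past, and the other copy is independent of its own and can be ignored.
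For a pair, the segments are the old pasts of $P$ and of $Q$. Since the
copies are independent, the claim is the definition of $(V,V')^\pm$.
\end{proof}

Call $m$ consecutive input bits a \emph{round} if they see
$V_1,\dots,V_m$, in this order.

\begin{proposition}
\label{prop:transform}
For any sequence of $n$ steps~\eqref{eq:step}, there is a transform of
length $N=2^nm^2$ whose input list contains $2^n(m-1)+1$ consecutive
rounds. It is obtained from the identity by $n$ doublings. Neither the
transform nor the positions of the rounds depend on $W$.
\end{proposition}

\begin{proof}
For $n=0$, the identity of length $m^2$ has $m$ rounds. Suppose a
transform has $K$ consecutive rounds, and the next step is step $j$.
Take two copies. Number the rounds of the first $1,3,\dots,2K-1$ and
those of the second $2,4,\dots,2K$. Split round $r$ into its first $j$
bits $\ba_r$ and its last $m-j$ bits $\bz_r$. Merge the copies by
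reading the following array, which has one row for each copy, from left
to right:
$$
\begin{array}{c|cc|cc|cc|c|cc|c}
\ba_1 & & \bz_1 & \ba_3 & & & \bz_3 & \cdots & & \bz_{2K-1} & \\
 & \ba_2 & & & \bz_2 & \ba_4 & & \cdots & \ba_{2K} & & \bz_{2K}
\end{array}
$$
Bits that precede the rounds go in front, and bits that follow them go
at the back. In each group $\ba_{r+1}\bz_r$, pair the last bit of
$\ba_{r+1}$ with the first bit of $\bz_r$. These are neighbors from
different copies, and they see $V_j$ and $V_{j+1}$. By
Lemma~\ref{lem:double}, the $2K-1$ groups become rounds for the updated
list. This completes the induction.
\end{proof}

In particular, the rounds fill at least a fraction $1-1/m$ of the input
list, whatever the number of steps.

\subsection{Universal polar coding}

Let $Z(V)=\E\sqrt{1-D^2}$ be the Bhattacharyya parameter, and write
$V^\pm=(V,V)^\pm$. The error probability of the MAP decision on the
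input of $V$ is at most $\E(1-|D|)\le Z(V)$. We also use the elementary
relations~\cite[Props.~1 and~5]{Arikan}
\begin{equation}
\label{eq:Z}
Z(V)^2\le1-I(V)^2,\qquad Z(V^+)=Z(V)^2,\qquad Z(V^-)\le2Z(V).
\end{equation}

For the slow stage, set $\epsilon=1/(8m^9)$ and take the transform of
Proposition~\ref{prop:transform} for
$T=\lfloor m^2/\gamma(\epsilon)\rfloor+1$ sweeps. Its length $N$
depends only on $m$. Let $g=\lfloor mR\rfloor$, and call the last $g$
bits of each round \emph{good}. If $I(W)\ge R$, then by
Proposition~\ref{prop:sort}(i) and~\eqref{eq:Z} every good bit sees a
channel $V$ with
\begin{equation}
\label{eq:good}
Z(V)\le\sqrt{2m\epsilon}=\frac1{2m^4}.
\end{equation}

For the fast stage, double $\ell$ more times in Ar\i kan's way: merge
the two lists alternately, and pair each bit with its twin. The
blocklength becomes $\Lambda=2^\ell N$. By Lemma~\ref{lem:double}, a
bit that saw $V$ has $2^\ell$ descendants, which see the channels
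$V^{\bs}$, $\bs\in\{-,+\}^\ell$.

Suppose $\bs$ has $w$ plus signs. Let $r_0,\dots,r_w\ge0$ be the
lengths of the runs of minus signs before, between, and after them. Let
$\cS$ be the set of those $\bs$ for which
$$
w\ge\ell/2-\ell^{2/3}\qquad\text{and}\qquad
2^{r_i}\le m^{i+1}\ \text{ for }0\le i\le w.
$$
The code sends information on the descendants of good bits that have
$\bs\in\cS$, and freezes all other bits. It depends only on $R$, $m$,
and $\ell$.

\subsection{Rate}

Let $\bs$ be uniformly random. Run $i$ exists and has $2^{r_i}>m^{i+1}$
with probability at most $m^{-(i+1)}$, and these bounds sum to at most
$2/m$. By Chebyshev's inequality, the condition on $w$ fails with
probability at most $\ell^{-1/3}$. The rounds miss at most a fraction
$1/m$ of the bits, and $R-1/m<g/m\le R$. So the rate lies between
\begin{equation}
\label{eq:rate}
R-4/m-\ell^{-1/3}\qquad\text{and}\qquad R.
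\end{equation}

\subsection{Error probability}

By~\eqref{eq:Z}, a minus sign at most doubles $Z$ and a plus sign
squares it. Since $\sum_{i\ge0}(i+1)2^{-i}=4$, for $\bs\in\cS$ and $V$
as in~\eqref{eq:good} we get
$$
Z(V^{\bs})\le\Big(Z(V)\prod_{i=0}^w2^{r_i/2^i}\Big)^{2^w}
\le\big(m^4Z(V)\big)^{2^w}\le2^{-2^w}.
$$
The SC decoder's first error, if any, is a wrong MAP decision on an
information bit given the correct past. By the union bound, for every
$W$ with $I(W)\ge R$ the block error probability is at most
\begin{equation}
\label{eq:error}
\Lambda\cdot2^{-2^{\ell/2-\ell^{2/3}}}.
\end{equation}
Let $\ell\to\infty$, with $m$ either fixed or growing slowly enough
that $\log N=o(\ell)$. Then~\eqref{eq:error} equals
$2^{-\Lambda^{1/2-o(1)}}$, which gives part (i) of the theorem. If
$m\to\infty$, the rates tend to $R$ by~\eqref{eq:rate}.

To obtain rates of at least $R<1$, run the construction with
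$R+4/m+\ell^{-1/3}$ in place of $R$. Every channel with $I(W)>R$ is then
eventually covered.

\subsection{Complexity}

SC decoding needs a routine that reports the bias of each input bit in
turn, and is told the value of that bit before it goes on. For the
identity this costs $O(1)$ per bit. After a doubling, run one routine
for each copy. An unpaired bit is handled by its own copy. For a pair
$(P,Q)$, obtain $D$ and $D'$ from the two copies, and report the two
biases in~\eqref{eq:bias} one after the other. Then recover $P$ and $Q$
and return them to their copies.

Each doubling thus adds $O(1)$ operations per bit, and the same is true
for the encoder. The whole transform consists of at most
$\log_2\Lambda$ doublings. This gives part (ii) and completes the proof
of the theorem.

\section{Discussion}
\label{sec:discussion}

The closest earlier work is~\cite{SW}. The two stages, the combining of
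unequal channels, and the offset between two copies all come from
there. For $m=2$, recursion~\eqref{eq:step} and the merge in
Proposition~\ref{prop:transform} are essentially the rate-$1/2$
construction of~\cite{SW,ST}. For a general rate, \cite{SW} designs a
transform for that rate, from one of two families. It then follows
cyclically shifting indices through several cases, to show that
polarization cannot stall. What is new here is to sort a list by
combining neighbors. Proposition~\ref{prop:sort} replaces the case
analysis and gives uniformity in $W$ directly, and one merge realizes
every step. Moreover, the transform does not depend on $R$, and the
information sets for different rates are nested.

The two schemes of~\cite{HU} start from the theorem that ordinary polar
codes achieve capacity. The first needs that theorem uniformly over
channels. It offsets polar blocks in a staircase, and adds
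Reed--Solomon codes over a large field together with their erasure
decoder. The second aligns the good indices of finitely many channels
and then appeals to compactness. None of these tools is needed above.
On the other hand, the first scheme of~\cite{HU} has much shorter
blocks: our $N$ is exponential in a power of $m$, and we claim no
improvement at finite lengths.

The smaller ingredients are known. Lemma~\ref{lem:move} is a weak form
of Mrs.~Gerber's lemma~\cite{WZ}; see also~\cite[Lemma~2.1]{Sasoglu}.
Alsan and Telatar~\cite{AT} proved ordinary polarization from such an
inequality and a bounded potential. Their potential is symmetric in the
channels, whereas ours weights each channel by its position and so
locates the good ones. The error exponent of the fast stage is due to
Ar\i kan and Telatar~\cite{ArT}, and Tal~\cite{Tal} gave a simple proof
of it. Our count of runs is a variant of these standard arguments,
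included for completeness.

\section*{Appendix: The Recursions of \c Sa\c so\u glu and Wang}

Proposition~4 of~\cite{SW} states the limiting form of
Proposition~\ref{prop:sort} for a different recursion. The theorem does
not depend on it, but it too follows quickly from Lemma~\ref{lem:move}.

That recursion acts on channels $\sL^{(1)},\dots,\sL^{(b)}$ and
$\sR^{(1)},\dots,\sR^{(g)}$, all initially $W$. Put $m=b+g$. Each
operation combines an $\sL$-channel with an $\sR$-channel. The minus
channel replaces the former and the plus channel replaces the latter.
For $g\le b$, one level of the recursion is as follows:
\begin{enumerate}
\item combine $\sR^{(i)}$ with $\sL^{(b-g+i)}$ for $1\le i<g$;
\item combine $\sR^{(g)}$ with $\sL^{(1)},\dots,\sL^{(b-g+1)}$ in turn;
\item combine $\sR^{(i)}$ with $\sL^{(b-g+i+1)}$ for $1\le i<g$;
\item rename each $\sR^{(i)}$ as $\sR^{(i+1)}$, cyclically.
\end{enumerate}
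In $g$ levels an $\sR$-channel takes every index, and so it meets every
$\sL$-channel. For $g\ge b$ the schedule is the mirror image, and all
pairs meet within $b$ levels.

The capacities $I((V,V')^\pm)$ are symmetric in $V$ and $V'$. So by
Lemma~\ref{lem:move}, following each channel through the renamings,
$\sL$-channels only lose capacity and $\sR$-channels only gain it. Let
$A=\sum_iI(\sL^{(i)})$ and $B=\sum_i(1-I(\sR^{(i)}))$, and suppose both
exceed $m\epsilon$ after $T\min\{b,g\}$ levels. Then some $\sL$-channel
has had capacity above $\epsilon$ throughout, and some $\sR$-channel has
had capacity below $1-\epsilon$ throughout. These two met at least $T$
times, so $T\gamma(\epsilon)\le1$.

Hence $\min\{A,B\}\to0$, uniformly in $W$. Since $A-B=mI(W)-g$, every
$I(\sR^{(i)})$ tends to $1$ if $I(W)\ge g/m$, and every $I(\sL^{(i)})$
tends to $0$ if $I(W)\le g/m$. This is Proposition~4 of~\cite{SW}.

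\end{document}
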